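\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\map}{\dashrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\II}{\operatorname{II}}

\begin{document}

\title[Smooth varieties of tangent degree greater than one]{On smooth projective varieties of tangent degree greater than one}
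\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth threefolds $X\subset\PP^N$, $N\geq 7$, such that a general point of the tangent variety $\Tan(X)$ lies on $\tau(X)\geq 2$ tangent spaces. Besides secant defective and Roth threefolds there are exactly two further classes: projectivized cotangent bundles of surfaces, and threefolds of codimension two in a rational normal scroll with vertex a $\PP^3$.

In every dimension $n$ we classify the smooth $X^n\subset\PP^N$, $N\geq 2n+1$, with $\tau(X)\geq2$ whose tangent variety is a scroll over a curve. A question of Hernandez Gomez and Russo on Roth varieties turns out to have a negative answer for all $n\geq 3$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X^n\subset\PP^N$, $N\geq 2n+1$, be a smooth non-degenerate variety whose tangent variety has dimension $2n$. A count of parameters suggests that a general point of $\Tan(X)$ lies on a single tangent space, that is, that the tangent degree $\tau(X)$ equals one. Hernandez Gomez and Russo determined the exceptions for $n=2$. The linearly normal ones are the Veronese surface and the Roth surfaces which are not scrolls (see \cite[Theorem 43 and Corollary 44]{HGR}). Roth varieties, studied by Ilic in \cite{Ilic}, are the smooth divisors on rational normal scrolls with vertex a line. In \cite[Introduction]{HGR} it is asked whether for $n\geq 3$ they are still the only smooth, linearly normal, non secant defective varieties with $\tau(X)\geq2$.

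We first show that the answer is negative, for two unrelated reasons. The vertex line can be replaced by a $\PP^{2c-1}$ and the divisor by a subvariety of codimension $c$. The resulting {\it generalized Roth varieties} give counterexamples for all $n\geq 3$ and $N\geq 2n+1$ (see Example \ref{ex:Roth}). Moreover, since holomorphic $1$-forms are closed, projectivized cotangent bundles give irregular counterexamples in every odd dimension $n\geq3$ (see Example \ref{ex:cot}).

The tangent variety of a generalized Roth variety is a scroll over a curve. We prove the converse in all dimensions: if $\tau(X)\geq 2$ and $\Tan(X)$ is a scroll over a curve, then $X$ is an isomorphic projection of a generalized Roth variety (see Theorem \ref{thm:scroll}). The proof studies the Chow form of the join of two fibers of a fibration of $X$ as they come together. It uses weights of Chow forms, as in \cite{Mumford}, and Atiyah's obstruction to holomorphic connections.

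Our main result is the complete classification for $n=3$, with no assumption on $\Tan(X)$ or on linear normality (see Theorem \ref{thm:main}). A smooth threefold with $N\geq 7$ and $\tau(X)\geq2$ is secant defective, or a projectivized cotangent bundle, or a projection of a generalized Roth threefold. In particular $\tau(X)=1$ whenever $K_X$ is trivial (see Corollary \ref{cor:CY}). Kanazawa \cite[\S 3.2]{Kanazawa} had obtained this under the hypothesis $\tau(X)\deg(\Tan(X))<4(N-5)$. For $n\geq 4$ we do not classify the varieties whose tangent variety is not a scroll.

\section{Preliminaries}

\subsection{Notation and known results}\label{ss:not}
We work over $\CC$, and $\PP(\,\cdot\,)$ denotes the space of lines in a vector space or bundle. Unless otherwise stated, $X^n\subset\PP^N=\PP(V)$ is smooth, irreducible and non-degenerate, with $n\geq 2$ and $N\geq 2n+1$. We write $H$ for the hyperplane class, $\wh Y$ for the affine cone over $Y$, and $\wh T\subset V\otimes\OO_X$ for the bundle of cones over the projective tangent spaces $T_xX$. We put $W=\Tan(X)$. Then $\tau(X)$ is the degree of $\PP(\wh T)\to W$ if $\dim(W)=2n$, and zero otherwise. Isomorphic projections include the identity.

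Let $Z$ be smooth, with tangent bundle $\TT_Z$, and let $\Pi\subset V\otimes\OO_Z$ be a subbundle. A tangent vector $v$ at $z$ defines by differentiation a linear map $\partial_v:\Pi_z\to V/\Pi_z$. We denote by $\Pi^{(1)}$ the span of the local sections of $\Pi$ and of their first derivatives.

We shall use the following results.
\begin{enumerate}
\item[(Z)] If a linear space $L\subsetneq\PP^N$ contains $T_xX$ for all $x$ in a subvariety $B$, then $\dim(B)\leq\dim(L)-n$. The Gauss map of $X$ is finite and birational \cite[Chapter I]{Zak}.
\item[(T)] If $w\in T_xX$ is general, then $T_wW$ is spanned by $T_xX$ and the image of $\II_x(w,\cdot)$, where $\II$ is the second fundamental form. So it is constant along the line $\langle x,w\rangle$ \cite[\S\S 1.3--1.4]{HGR}. The variety $X$ is {\it defective}, i.e. $\dim(\Sec(X))\leq 2n$, if and only if two general tangent spaces meet. If $X$ is not defective, then $\dim(W)=2n$ \cite{Zak}.
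\item[(F)] The smooth defective threefolds with $N\geq 7$ are the isomorphic projections of $\nu_2(\PP^3)\subset\PP^9$, of its projection to $\PP^8$ from one of its points, and of a smooth hyperplane section of $\PP^2\times\PP^2\subset\PP^8$ \cite{Fujita}. They are rational. They have $\tau\geq2$, because the entry loci of the three models are smooth conics (cf. \cite[Example 12]{HGR}).
\end{enumerate}

\subsection{Chow forms}
Let $Y$ be a cone of pure dimension $k$ and degree $e$ in a vector space $U$. Its Chow form $\Ch(Y)$ is a polynomial in $k$ linear forms, of degree $e$ in each, which vanishes exactly when the forms have a common zero on $Y\setminus 0$. A linear substitution of the $k$ forms multiplies it by the $e$-th power of the determinant. We regard $\Ch(Y)$ as an element of $U^{\otimes ke}$, defined up to a scalar. For an equidimensional family of cones in a vector bundle $U$ over a smooth base, the Chow forms of the fibers, taken as cycles, form a line subbundle of $U^{\otimes ke}$ (see \cite[\S I.3]{Kollar}).

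\subsection{Tangent varieties which are scrolls}
We say that {\it $W$ is a scroll} if $\dim(W)=2n$ and $W$ is the union of an irreducible one-dimensional family of linear spaces $\PP(M_t)=\PP^{2n-1}$. Let $Z$ be the normalization of the corresponding curve in the Grassmannian. Let $M\subset V\otimes\OO_Z$ be the tautological bundle and put $\Lambda=\bigcap_t M_t$. The next lemma extends \cite[Lemma 33]{HGR}.

\begin{lem}\label{lem:fib}
Suppose that $W$ is a scroll. Then a general point of $W$ lies on a unique $\PP(M_t)$, and there is a morphism $\pi:X\to Z$ with $\wh T\subset\pi^*M$. Its general fiber $\Gamma_t$ is irreducible and lies in a $\PP^{2n-2}$. If $b=\deg(\Gamma_t)$, then $\tau(X)=b^2$.
\end{lem}
\begin{proof}
If a general point lay on two of the spaces, any two of them would meet in codimension one. They do not lie in a $\PP^{2n}$, so they would all meet along one fixed $\PP^{2n-2}$, a contradiction.

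Suppose that a general $T_xX$ lies in no $\PP(M_t)$. Then these spaces cut on it a pencil of hyperplanes, whose axis is $T_xX\cap\PP(\Lambda)$. The projection from $\PP(\Lambda)$ therefore maps $X$ to a curve, $W$ to the tangent surface of this curve, and the $\PP(M_t)$ to the lines of a second ruling. So this surface is a plane and $W$ is linear, which is absurd. We obtain a rational map $\pi:X\map Z$ with $\wh T_x\subset M_{\pi(x)}$.

If $\pi$ is not a morphism, its indeterminacy locus has dimension $n-2$, and $\wh T_x\subset\Lambda$ along it. By (Z), $\Lambda$ is a hyperplane in each $M_t$. Then the projection from $\PP(\Lambda)$ has zero differential on $X$, so $X$ is degenerate. Hence $\pi$ is a morphism.

Let $\Pi\subset M$ be the subbundle whose general fiber is spanned by $\wh\Gamma_t$ and $\Lambda$. Then $\Pi^{(1)}\subset M$, so $\Pi\neq M$ because $M$ is not constant. Thus the smooth $(n-1)$-fold $\Gamma_t$ lies in a $\PP^{2n-2}$, and in particular it is irreducible. Let $\mathcal N$ be its normal bundle there. The bundle $\wh T|_{\Gamma_t}$ is an extension of $\OO(-1)$ by the analogous bundle of $\Gamma_t$. By the self-intersection formula, the degree of $\PP(\wh T|_{\Gamma_t})\to\PP(M_t)$ is
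\begin{equation}\label{eq:b2}
\int_{\Gamma_t}c(\wh T)^{-1}=\int_{\Gamma_t}\frac{c(\mathcal N(-1))}{1-H}=\int_{\Gamma_t}c_{n-1}(\mathcal N)=b^2.\qedhere
\end{equation}
\end{proof}

\section{Two series of smooth varieties with $\tau(X)>1$}

Let $1\leq c\leq n-1$, let $a_1,\ldots,a_{n-c}\geq 1$, and consider the bundle $\Pi=\OO^{2c}\oplus\bigoplus\OO(-a_i)$ on $\PP^1$. The tautological system $|H|$ maps $\PP(\Pi)$ onto the rational normal scroll
$$Y=S(\underbrace{0,\ldots,0}_{2c},a_1,\ldots,a_{n-c})\subset\PP^N,$$
which has dimension $n+c$. A {\it generalized Roth variety of index $c$} is a smooth non-degenerate $X^n\subset Y$ which is the isomorphic image of a subvariety of $\PP(\Pi)$. We denote by $F$ the class of a fiber over $\PP^1$ and by $b$ the degree of the fibers $\Gamma_t\subset X$. For $c=1$ these are the Roth varieties, and $X\sim bH+F$ (see \cite{Ilic} and \cite[Theorem 35]{HGR}).

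The tangent spaces along $\Gamma_t$ lie in $\PP(\Pi^{(1)}_t)=\PP^{2n-1}$, and they fill it by \eqref{eq:b2}. So, for $N\geq 2n+1$, $W$ is a scroll and $\tau(X)=b^2$. By Lemma \ref{lem:fib} the same holds for isomorphic projections to spaces of dimension at least $2n+1$. Two fibers are disjoint, so their join is $\PP(\Pi_t+\Pi_{t'})=\PP^{2n-1}$. Hence $\Sec(X)=\Sec(Y)$, which has dimension $2n+1$, and $X$ is not defective.

\begin{exam}\label{ex:Roth}
Fix $n\geq 3$, $N\geq 2n+1$, $2\leq c\leq n-1$ and $b_1,\ldots,b_c\geq 2$. Choose $a_i\geq1$ with $\sum a_i=N+1-n-c$. Let $X\subset\PP(\Pi)$ be a general complete intersection of the very ample divisors $b_iH+F$. It is smooth and irreducible.

On the preimage $\PP^{2c-1}\times\PP^1$ of the vertex, the equations of $X$ are $t_0f_i+t_1g_i=0$. The $2c$ general forms $f_i,g_i$ have no common zero. So $X$ meets each contracted curve $\{p\}\times\PP^1$ in a scheme of length at most one, and $X\to\PP^N$ is an embedding. For $I\neq\emptyset$, the divisor $H-\sum_{i\in I}(b_iH+F)$ has no cohomology in degrees less than $n+c-1$. By the Koszul complex, $X$ is non-degenerate and linearly normal. Thus $X$ is a generalized Roth variety and
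$$\tau(X)=(b_1\cdots b_c)^2.$$
By the Lefschetz Theorem $H$ and $F$ generate $\operatorname{Pic}(X)$, so $X$ has only one fibration over a curve. Its fibers span a $\PP^{n+c-1}$, whereas those of a Roth variety lie in a $\PP^n$. Hence $X$ is not a Roth variety.
\end{exam}

\begin{exam}\label{ex:cot}
Let $S$ be a smooth projective variety of dimension $m\geq 2$. Let $\LL$ be a numerically trivial line bundle such that $\Omega^1_S\otimes\LL$ is very ample, meaning that its sections embed $X=\PP(\TT_S)$ in $\PP(V)$, $V=H^0(\Omega_S^1\otimes\LL)^*$. We call $X$ a {\it cotangent scroll}. It has dimension $n=2m-1$.

The bundle $\LL$ is unitary flat, so holomorphic $\LL$-valued forms are closed. In a local flat frame the tautological $V$-valued $1$-form is therefore $da$, for some $V$-valued function $a$. The point of $X$ given by $z\in S$ and a tangent vector $u$ is $[\partial_ua]$, and in local coordinates
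$$\wh T_{(z,u)}=\{\partial_u\partial_va+\partial_{v'}a\ :\ v,v'\in\CC^m\}.$$
The vector $\partial_u\partial_va+\partial_{v'}a$ also lies in $\wh T_{(z,v)}$. Hence $\tau(X)\geq2$ as soon as $\dim(W)=2n$.

Non-defective cotangent scrolls exist for every $m\geq 2$ and $N\geq 2n+1$. Let $A$ be an abelian variety of dimension $g=N+1\geq 4m$. As in \cite{Debarre}, take a general complete intersection $S\subset A$ of dimension $m$, using a very ample system which separates $2$-jets at any two points. Put $\LL=\OO_S$. By the Lefschetz Theorem, $V$ is the Lie algebra of $A$.

The map $\PP(\TT_S)\to\PP(V)$ is an embedding unless the tangent spaces of $S$ at two distinct points share a non-zero vector, or the second fundamental form of $S$ in $A$ kills a pair of non-zero vectors. The first condition has codimension $g-2m+1>2m$ in the space of pairs of jets. The second has codimension at least $g-m-2(m-1)>m$ in the space of jets. So neither occurs on a general $S$. For general jets the $2m$-dimensional spaces $\wh T_{(z,u)}$ and $\wh T_{(z',u')}$ are independent, so $X$ is not defective. It is linearly normal and irregular, whereas Roth varieties are regular.
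\end{exam}

\section{Classification when the tangent variety is a scroll}

In this section $W$ is a scroll and $b\geq2$. We keep the notation of Lemma \ref{lem:fib} and of its proof, so that $X\subset\PP(\Pi)$. Let $g$ be the genus of $Z$, and put $d=\deg(X)$, $\delta=-\deg(M)$ and $q=2nb^2$.

\subsection{The join of two infinitely near fibers}
Let $J$ be the dual of the bundle of first principal parts of $\Pi^*$. It is an extension
$$0\to\Pi\to J\to\Pi\otimes\TT_Z\to 0.$$
A local coordinate $t$ and a local frame of $\Pi$ identify $J_t$ with $\Pi_t\oplus\Pi_t$. The jet $j^1s$ of a section $s$ of $\Pi^*$ is then the form $(\gamma,\xi)\mapsto s(t)(\gamma)+s'(t)(\xi)$. The jets of the elements of $V^*$ define a map $J\to M$, and the inclusion $\wh T\subset\pi^*M$ factors through $\pi^*J$. Here a vector $\gamma$ tangent to $\wh\Gamma_t$ goes to $(\gamma,0)$, and the velocity of an arc $x(t)\in\wh\Gamma_t$ goes to $(x'(t),x(t))$.

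For general $t$, let $\Theta_t\subset J_t$ be the image of the total space of $\wh T|_{\Gamma_t}$, to which it is birational. It is a cone of dimension $2n$ which meets $\ker(J_t\to M_t)$ only at $0$. So $\Theta_t\to M_t$ is finite, and $\deg(\Theta_t)=b^2$ by \eqref{eq:b2}.

The Chow forms of the $\wh\Gamma_t$ form a line bundle $\mathcal A\subset\Pi^{\otimes nb}$. Its degree is $-d$, since $d$ fibers meet a general linear space of codimension $n$. Let $R_{t,t'}$ be the Chow form of $\wh\Gamma_t\times\wh\Gamma_{t'}\subset\Pi_t\oplus\Pi_{t'}$. We normalize it by
\begin{equation}\label{eq:norm}
R_{t,t'}\big((y_1,0),\ldots,(y_n,0),(0,y_1'),\ldots,(0,y_n')\big)=\Ch(\wh\Gamma_t)(y)^b\cdot\Ch(\wh\Gamma_{t'})(y')^b.
\end{equation}
This identifies the line bundle of these forms with $\mathcal A^b\boxtimes\mathcal A^b$. For local sections $s=(s_1,\ldots,s_{2n})$ of $\Pi^*$, let $R(t,t';s)$ be the value of $R_{t,t'}$ on the forms $(s_i(t),s_i(t'))$.

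\begin{lem}\label{lem:chow}
There is an integer $\nu<nb^2$ with the following properties.
\begin{enumerate}
\item Every $R(t,t';s)$ is divisible by $(t'-t)^\nu$. For general $t$, the value of the quotient at $t'=t$ is $\Ch(\Theta_t)(j^1s)$.
\item Each monomial of $\Ch(\Theta_t)\in(\Pi_t\oplus\Pi_t)^{\otimes q}$ has at most $\nu$ factors from the second summand.
\item The forms $\Ch(\Theta_t)$ span a line subbundle $\mathcal B\subset J^{\otimes q}$ which maps isomorphically onto $(\det M)^{b^2}$, and
\begin{equation}\label{eq:deg}
b^2\delta=2bd+(2g-2)\nu.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Work in a local frame and put $\epsilon=t'-t$. Let $\Phi(t,\epsilon;\alpha,\beta)$ be the value of $R_{t,t'}$ on the forms $(\alpha_i,\alpha_i+\epsilon\beta_i)$. Write $\Phi=\epsilon^\nu(\Phi_0+O(\epsilon))$ with $\Phi_0\not\equiv0$. Substituting $\alpha=s(t)$ and $\beta=(s(t')-s(t))/\epsilon$ gives $R(t,t';s)$. So $\nu$ is the least order of vanishing of these functions along the diagonal, and it does not depend on the choices. A term of $\Phi$ of degree $j$ in $\beta$ is divisible by $\epsilon^j$, so $\Phi_0$ has degree at most $\nu$ in $\beta$.

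For $\epsilon\neq0$, $\Phi$ is the Chow form of the image of $\wh\Gamma_t\times\wh\Gamma_{t'}$ under $(p,p')\mapsto(p+p',\epsilon p')$. Taking $p=-x(t)/\epsilon$ and $p'=x(t')/\epsilon$ shows that the limit cycle contains $\Theta_t$. Both have degree $b^2$, so $\Phi_0=\Ch(\Theta_t)$ for general $t$. This proves (1) and (2).

Let $y=(y_1,\ldots,y_n)$ be general forms, and take $\alpha=(y,0)$, $\beta=(0,y)$. By \eqref{eq:norm}, $\Phi$ then has order exactly $nb^2$, so $\nu\leq nb^2$. If equality held, the forms $y_j(\gamma),y_j(\xi)$ would have no common zero on $\Theta_t\setminus0$. Then $y:\Gamma_t\to\PP^{n-1}$ would be unramified, contradicting $b\geq2$.

The coefficient $\Phi_0$ defines a homomorphism $\mathcal A^{2b}\otimes\omega_Z^{-\nu}\to J^{\otimes q}$. To prove (3), it suffices to show that its composition with $J^{\otimes q}\to(\det M)^{b^2}$ vanishes nowhere. Given $t_0$, choose $s_i\in V^*$ which restrict to a basis of $M_{t_0}^*$. Since $X$ is smooth, a limit for $t,t'\to t_0$ of lines joining $\Gamma_t$ to $\Gamma_{t'}$ is secant to $\Gamma_{t_0}$ or tangent to $X$ at a point of $\Gamma_{t_0}$. In both cases it lies in $\PP(M_{t_0})$. So near $(t_0,t_0)$ the function $R(t,t';s)$ has no zeros off the diagonal. By (1) its order along the diagonal is exactly $\nu$. Hence it is $(t'-t)^\nu$ times a unit.
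\end{proof}

\subsection{The base curve is rational}
We abbreviate Harder--Narasimhan to HN. Tensor products of semistable bundles on $Z$ are semistable, so the HN filtration of a tensor power is the one induced from the factors.

\begin{pr}\label{pr:g0}
We have $g=0$.
\end{pr}
\begin{proof}
Suppose that $\kappa=2g-2\geq0$.

{\it Step 1: $\Gamma_t\cap\PP(\Lambda)=\emptyset$ for general $t$.} A vector $w\in\Lambda$ defines a section of $\pi^*M/\wh T$. This bundle has rank $n-1$, so the zero locus has no isolated points. On that locus $d\pi(w)$ is a section of $\pi^*\TT_Z(-H)$, whose dual is ample, so $d\pi(w)=0$. If a curve in $X\cap\PP(\Lambda)$ dominated $Z$, a general tangent vector to its cone would contradict this.

{\it Step 2: $\Lambda=0$.} A complement of $\Lambda$ in $V$ gives compatible splittings $\Pi=\Lambda\oplus\Pi_-$ and $M=\Lambda\oplus M_-$. A subbundle of $V\otimes\OO_Z$ of non-negative degree is constant, so all HN slopes of $\Pi_-$ are negative. Near a general $t$, choose a frame $p_i$ of $\Pi$ adapted to this splitting and to the HN filtration, and let $-a_i$ be the slope attached to $p_i$. The induced frame $(p_i,0),(0,p_i)$ of $J$ is adapted to the HN filtration of $J$, with slopes $-a_i$ and $-a_i-\kappa$. Indeed, since $\kappa\geq0$, these numbers define a global filtration, and each of its quotients is an extension of semistable bundles of equal slope.

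Choose $\eta>0$ smaller than all positive $a_i$. Give $p_i$, $(p_i,0)$ and $(0,p_i)$ the weight $a_i'=\max(a_i,\eta)$. Apply $p_i\mapsto\lambda^{a_i'}p_i$ and let $\lambda\to+\infty$. Then $\wh\Gamma_t$ tends to a cycle whose Chow form is the part of highest weight of $\Ch(\wh\Gamma_t)$. By Step 1 this cycle lies in $\Pi_-$, where $a_i'=a_i$. Since $\deg(\mathcal A)=-d$, every monomial of $\Ch(\wh\Gamma_t)$ has slope at least $-d$. So the highest weight is at most $d$.

The limit of a product of two cones is the product of the limits. By \eqref{eq:norm}, all monomials of $R_{t,t'}$ therefore have weight at most $2bd$. The substitution defining $\Phi$ preserves weights, so the same holds for $\Ch(\Theta_t)$.

Suppose $\Lambda\neq0$. Only monomials with a factor from $\Lambda$ can have non-zero image in $(\det M)^{b^2}$. By Lemma \ref{lem:chow}, such a monomial of $\Ch(\Theta_t)$ has slope at least
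$$-(2bd-\eta)-\kappa\nu>-b^2\delta.$$
But the part of the HN filtration of $J^{\otimes q}$ with slopes greater than $-b^2\delta$ maps to zero in $(\det M)^{b^2}$. This contradicts Lemma \ref{lem:chow}(3).

{\it Step 3.} Now every indecomposable summand of $\Pi^*$ has positive degree. Under Serre duality, the Atiyah class of a bundle vanishes on nilpotent endomorphisms, and its value on the identity is a non-zero multiple of the degree \cite[Proposition 18]{At1}. So on each indecomposable summand it is a non-zero multiple of the trace. Let $0\to\OO_Z\to G\to\TT_Z\to0$ be the non-split extension. It follows that there is an isomorphism $J\simeq\Pi\otimes G$ which carries $\Pi$ to $\Pi\otimes\OO_Z$.

By Lemma \ref{lem:chow}(3) there is a projector of $\Pi^{\otimes q}\otimes G^{\otimes q}$ onto $\mathcal B$. Its partial trace over $\Pi^{\otimes q}$ is an endomorphism $\psi$ of $G^{\otimes q}$ of trace $1$. Since $\nu<q/2$, the image of $\psi$ lies in the span of the tensors with more than $q/2$ factors in $\OO_Z$. Fiberwise this span is the sum of the positive weight spaces for $SL_2$. Decompose $G^{\otimes q}$ into twists of symmetric powers $S^jG$. Then no diagonal block of $\psi$ is surjective, and one of them has non-zero trace.

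This is impossible, because every endomorphism of $S^jG$ is a scalar plus a nilpotent. For $g=1$ this holds because $S^jG$ is indecomposable \cite[Theorem 9]{At2}. For $g\geq2$ an endomorphism preserves the HN filtration, whose quotients are the $\TT_Z^i$. It acts on all of them by the same scalar, since the extensions between consecutive quotients do not split.
\end{proof}

\subsection{The rational normal scroll containing $X$}

\begin{thm}\label{thm:scroll}
Let $X^n\subset\PP^N$, $n\geq2$, $N\geq 2n+1$, be a smooth non-degenerate variety. The following conditions are equivalent:
\begin{enumerate}
\item $\tau(X)\geq2$ and $\Tan(X)$ is a scroll over a curve;
\item $X$ is an isomorphic projection of a generalized Roth variety with $b\geq2$.
\end{enumerate}
In this case $\tau(X)=b^2$.
\end{thm}
\begin{proof}
It remains to prove that (1) implies (2). By Proposition \ref{pr:g0}, $Z=\PP^1$. Write $\Pi_{\leq e}$ and $M_{\leq e}$ for the sums of the line bundle summands of degree at least $-e$. Then $\Pi_{\leq0}=M_{\leq0}=\Lambda$. If $p+tp'$ is a section of $\Pi$ with $p,p'\in V$, then $p,p'\in\Lambda$ because $\Pi^{(1)}\subset M$. So also $\Pi_{\leq1}=\Lambda$.

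For $1\leq j\leq n$, let $e_j$ be the least $e\geq1$ such that $\dim(\wh\Gamma_t\cap\Pi_{\leq e})\geq j$ for general $t$. Let $c$ be the number of indices with $e_j=1$. The velocities $(x',x)$ of the arcs $x(t)\in\wh\Gamma_t\cap\Pi_{\leq e_j}$ form a subset of $\Theta_t$ of dimension at least $2j$. This subset maps into $M_{\leq e_j-1}$, because the bundle of principal parts of $\OO(a)$ is $\OO(a-1)^2$ for $a>0$. As $\Theta_t\to M_t$ is finite, we get $\rk(M_{\leq e_j-1})\geq2j$. Hence
\begin{equation}\label{eq:delta}
\delta\leq2\sum_{j=1}^n(e_j-1),
\end{equation}
and equality implies $\dim(\Lambda)=2c$.

For $j>c$ choose a general $y_j\in H^0(\Pi^*(-e_j))$. The common zero locus of all sections of $\Pi^*(-e_j)$ is $\Pi_{\leq e_j-1}$, which meets $\wh\Gamma_t$ in dimension less than $j$. Cutting successively by $y_n,\ldots,y_{c+1}$, we find that
$$C_t=\wh\Gamma_t\cap\{y_{c+1}=\ldots=y_n=0\}$$
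has pure dimension $c$ for general $t$.

Let $t$ be an affine coordinate. Let $s$ consist of forms $u_1,\ldots,u_{2c}\in V^*$ and of the sections $y_j,ty_j$ for $j>c$. Up to sign, $R(t,t';s)$ is $(t'-t)^{(n-c)b^2}$ times the value of $R_{t,t'}$ on the forms $(u_i,u_i)$, $(y_j,0)$, $(0,y_j)$. This value is a polynomial of degree at most $bd-b^2\sum_{j>c}e_j$ in each of $t$ and $t'$. The fibers of $\pi$ are disjoint, so for general $t,t'$ the cone $C_t+C_{t'}\subset V$ has pure dimension $2c$. The polynomial vanishes at $(t,t')$ exactly when the $u_i$ have a common non-trivial zero on this cone. In particular it is not identically zero for general $u$.

By \eqref{eq:delta} and \eqref{eq:deg}, the degree of $R(t,t';s)$ in each variable is at most
$$bd-b^2\sum_j(e_j-1)\leq bd-\frac{b^2\delta}2=\nu.$$
But $R(t,t';s)$ is divisible by $(t'-t)^\nu$. So equality holds in \eqref{eq:delta}, and
\begin{equation}\label{eq:rho}
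R(t,t';s)=\rho(u)\,(t'-t)^\nu
\end{equation}
for a non-zero polynomial $\rho$. We have $c\geq1$ because $(n-c)b^2\leq\nu<nb^2$. We have $c\leq n-1$ because $\dim(\Lambda)=2c$ and $M$ is not constant.

By \eqref{eq:rho} the cone $C_t+C_{t'}$ does not depend on the general pair $(t,t')$. Letting $t'$ tend to $t$, as in the proof of Lemma \ref{lem:chow}, we see that it lies in $M_t$, and hence in $\Lambda$. By dimension, $C_t+C_{t'}=\Lambda$.

We claim that $C_t$ is generically reduced. Let $c'\geq c$ be the dimension of its Zariski tangent space at a general point of a component. Consider the vectors $(x'+\gamma,x)$, where $x(t)$ is an arc in this component and $\gamma$ lies in that tangent space. They form a subset of $\Theta_t$ of dimension $c+c'$, on which $j^1y_j$ and $j^1(ty_j)$ vanish. For general $u$ we have $\Ch(\Theta_t)(j^1s)=\rho(u)\neq0$. So the remaining $2c$ forms have no common non-trivial zero on the closure of this subset, and $c'=c$, as claimed.

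The schemes $\Gamma_t\cap\{y_n=\ldots=y_j=0\}$, $j>c$, are Cohen--Macaulay, and each of their components contains a component of $\PP(C_t)$. Hence they are reduced. Those of positive dimension are connected, being proper linear sections of an irreducible variety. A proper hyperplane section of a connected reduced projective scheme spans a hyperplane in the span of that scheme. By induction, $C_t\subset\Lambda$ spans a subspace of codimension $n-c$ in the span of $\wh\Gamma_t$. Since the $y_j$ are independent and vanish on $\Lambda$, the bundle $\Pi/\Lambda$ has rank $n-c$.

Thus $\Pi=\OO^{2c}\oplus\bigoplus_{i=1}^{n-c}\OO(-a_i)$ with $a_i\geq2$. The complete system $H^0(\Pi^*)\supset V^*$ embeds $X\subset\PP(\Pi)$. The image is non-degenerate, since a section vanishing on $X$ vanishes on $C_t+C_{t'}=\Lambda$ and hence on $\Pi$. It is the required generalized Roth variety.
\end{proof}

\section{Smooth threefolds $X\subset\PP^N$ with $N\geq7$ and $\tau(X)>1$}

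As in \cite[\S 4]{HGR}, we start from the fibers of the Gauss map of $W$. They may touch $X$ in finitely many points, and this possibility leads to cotangent scrolls.

\subsection{The contact locus of a tangent space to $\Tan(X)$}

\begin{pr}\label{pr:local}
Let $X$ be a non-defective threefold with $\tau(X)\geq2$, and suppose that $W$ is not a scroll. Then there is a rational map $\mu:X\map\GG(4,N)$, with one-dimensional general fibers, such that $T_xX\subset\mu(x)$.

Moreover, if $T_xX$ and $T_yX$ contain the same general point of $W$, then $x$ and $y$ lie on the same fiber of $\mu$ or on two incident lines contracted by $\mu$.
\end{pr}
\begin{proof}
A general projection to $\PP^7$ is an isomorphism on $X$ and is finite and birational on $W$. So a linear space in the image of $W$ through a general point lifts to a linear space in $W$. We may thus assume $N=7$. By (Z), the fibers of a map $\mu$ with $T_xX\subset\mu(x)$ have dimension at most one.

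Let $w\in T_xX$ be general, let $h=T_wW\in W^*$, and let the linear space $P$ be the closure of the Gauss fiber of $W$ through $w$. The pairs $(x,h)$ form an irreducible variety. Let $\Gamma\subset X$ be its fiber over $h$. It has pure dimension $k$, lies in $P$ by (T), and contains every $y$ with $w\in T_yX$. Put $A=T_xX\cap P$ and $a=\dim(A)$. Since $\PP(\wh T)\to W$ is generically finite, $\dim(P)=a+k$.

We have $T_x\Gamma\subset A$. If equality held, $\Gamma$ would be tangent at $x$ to a general direction, so the loci $\Gamma$ through $x$ would cover $X$. Their secant lines lie in $W$, so $X$ would be defective. Hence $k<a$. Fix $y\neq x$ with $w\in T_yX$. By (Z), $T_yX\neq T_xX$.

If $a=1$, then $P=\langle x,w\rangle$ is tangent to $X$ at $x$ and at $y$. So the general tangent line of a general curve section of $X$ is bitangent, which is impossible.

If $a=3$, then $P$ contains $T_xX$ and $T_yX$, so $k\neq0$. Also $k\neq2$, because $W$ is not a scroll. So $k=1$ and we take $\mu(x)=P$.

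Let $a=2$. As $w$ moves in $T_xX$, exactly one plane $A$ passes through a general point. So these planes form a pencil, whose axis is a line $\ell_x\ni x$.

{\it Case $a=2$, $k=0$.} Here $P=T_xX\cap T_yX$. Keep $x$ fixed and move $w$. Then $P$ moves, so $y$ moves. It stays inside $T_xX$, so its velocity lies in $P$. If $y\notin\ell_x$, the plane $P=\langle\ell_x,y\rangle$ would be stationary. Hence $y$ describes $\ell_x$, which lies in $X$, and $\ell_y=\ell_x$ by symmetry. The tangent spaces at two general points of $\ell_x$ thus meet in a variable plane. So they all lie in a $\PP^4$, which we take as $\mu(x)$.

{\it Case $a=2$, $k=1$.} Here $P=\PP^3$ and $\dim(W^*)=3$. Let $h(s_1,s_2,s_3)\in V^*$ be a local parametrization of $W^*$, and let $U$ be the tangent space to the parameters. By biduality, $\wh P$ is the common kernel of $h$ and the $\partial_ih$, so $\ker(h)/\wh P=U^*$. For $p\in\wh P$ put $Q(p)=(\partial_i\partial_jh(p))\in S^2U^*$. This is the second fundamental form of $W^*$. If $p$ moves inside $\wh P$ while $h$ moves in the direction $s\in U$, differentiation gives
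\begin{equation}\label{eq:Q}
p'\equiv-Q(p)s\pmod{\wh P}.
\end{equation}
So $Q(w)$ is non-degenerate, while the image of $Q(x)$ is $(\wh T_x+\wh P)/\wh P$. Thus $Q(x)=\varphi_x^2$ with $0\neq\varphi_x\in U^*$. Let $\Gamma_1$ be the component of $\Gamma$ through $x$.

We claim that $[\varphi_x]$ is constant along $\Gamma_1$. Suppose not. The squares of the points of a plane curve other than a line span at least five dimensions. So $[\varphi_x]$ describes a line $\PP(U_1)$, and $Q(\wh P)$ contains $S^2U_1$ and $Q(w)$. Hence $Q$ is injective and $\Gamma_1$ is a smooth conic. Let $v$ span $U_1^\perp$. The map $p\mapsto Q(p)v$ has rank one; let $\psi$ span its image.

Move $w$ in $T_xX$ out of $A$, keeping $x$ fixed. By \eqref{eq:Q} we get $s\neq0$ with $\varphi_x(s)=0$ and $Q(w)s=\varphi_x$. Evaluating on $v$ gives $\psi(s)=0$. For general $x\in\Gamma_1$ the forms $\varphi_x$ and $\psi$ are independent, so $s$ spans their common kernel. If $\psi(v)=0$, then $s$ would be proportional to $v$, and so $\varphi_x$ to $\psi$. Hence $\psi(v)\neq0$, and therefore $\psi^2=Q(p_1)$ for a point $p_1$ outside the plane of $\Gamma_1$. The plane $A$ has equation $Q(\cdot)(s,s)=0$, so it contains $p_1$.

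Thus $p_1\in T_xX$ for all $x\in\Gamma_1$, which gives a subbundle $\OO(H)\subset N_{\Gamma_1/X}$. By \eqref{eq:Q}, the deformation of $\Gamma_1$ in a direction $s\in U$ induces the section $x\mapsto-\varphi_x(s)\varphi_x$ of the quotient line bundle. For suitable $s$ this section is non-zero and vanishes at a given general point. So $N_{\Gamma_1/X}$ is ample, and two general points of $X$ lie on a conic in $X$. Then two general tangent spaces meet, contradicting (T). The claim follows.

So $\mu(x):=\langle P,T_xX\rangle=\PP^4$ is constant along $\Gamma_1$, and it is filled by the tangent spaces along $\Gamma_1$. We must check that it depends only on $x$. It lies in $W$, hence in $T_{w'}W$ for general $w'\in T_xX$. By (T), the quadric of $|\II_x|$ defined by $T_{w'}W$ is singular along the plane of the pencil through $w'$. It is non-zero, since otherwise $T_{w'}W$ would be the second osculating space at $x$ and we would have $a=3$. So it is the square of the equation of that plane. These squares span three dimensions, so the hyperplanes $T_{w'}W$ meet in at most a $\PP^4$. Their intersection is therefore $\mu(x)$.

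Finally, suppose $\mu(y)\neq\mu(x)$. Then $\varphi_x^2$, $\varphi_y^2$ and $Q(w)$ are independent, so $\dim(\ker Q)\leq1$. The linear map $Q$ has rank one on the span of each component of $\Gamma$. So these components are lines through the point $\PP(\ker Q)$.
\end{proof}

\subsection{Threefolds tangent to a $\PP^4$ along a curve}
We keep the hypotheses of Proposition \ref{pr:local}. Let the surface $Z$ be the normalization of the image of $\mu$, with its tautological bundle $M$ of rank five. Let $\pi:X\map Z$ be the induced map. Let $\Gamma_z$ be the closure of a general fiber, possibly reducible, and let $\Pi_z$ be the span of $\wh\Gamma_z$. Then $\Pi^{(1)}=M$.

Since $M$ is not constant, $\rk(\Pi)\leq4$. If the rank were four, the $\PP(\Pi_z)$ would sweep out a fourfold whose tangent space along the divisor $\PP(\Pi_z)$ is $\PP(M_z)$. Then $M_z$ would depend on only one parameter. So $\rk(\Pi)\in\{2,3\}$.

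We also record the following fact.
\begin{itemize}
\item[$(*)$] If $\pi$ is not a morphism, there is a covering family of curves $C\subset Z$, each with a point $x\in X$ such that $x\in\Gamma_z$ and $\wh T_x\subset M_z$ for general $z\in C$.
\end{itemize}
Indeed, since $X$ is smooth, the graph of $\pi$ contains an irreducible surface whose image $B\subset X$ has dimension at most one. If this surface did not dominate $Z$, it would be a product $B\times C$ of two curves. By (Z) the tangent spaces along $B$ would span $M_z$ for every $z\in C$, whereas $Z\to\GG(4,N)$ is finite.

If instead $\pi$ is a morphism, all its fibers are curves by (Z).

\begin{lem}\label{lem:planes}
We have $\rk(\Pi)=2$.
\end{lem}
\begin{proof}
Suppose $\rk(\Pi)=3$. It suffices to find, locally on $Z$, a bundle $L$ of rank four with $\Pi\subset L\subset M$ which is constant along a family of curves. Indeed, $\partial_v:L\to V/L$ then has rank at most one on $\Pi$, hence rank at most two. So $M\subset L^{(1)}$, where $L^{(1)}$ has rank at most six and depends on one parameter. This makes $W$ a scroll, contrary to our hypothesis.

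If $\pi$ is not a morphism, take $L=\wh T_x$ as in $(*)$. The derivative of $M$ along $C$ is non-zero and kills both $L$ and $\Pi$, so $\Pi\subset L$.

Assume that $\pi$ is a morphism. We remove finitely many points from $Z$, so that it is smooth and the saturated subsheaves below are subbundles. Then $X$ is a smooth divisor in $\PP(\Pi)$, of relative degree $b\geq2$. For $p\in\Pi_z$ let $\phi_p:\TT_{Z,z}\to M_z/\Pi_z$ be the map $v\mapsto\partial_vp$. The kernel of the differential of $\PP(\Pi)\to\PP^N$ at $[p]$ is isomorphic to $\ker(\phi_p)$. Since $X$ is embedded in $\PP^N$, we have a natural injection
\begin{equation}\label{eq:inj}
\ker(\phi_p)\hookrightarrow N_{X/\PP(\Pi),[p]}\quad\text{for every }[p]\in X.
\end{equation}
Moreover $\det(\phi_p)\not\equiv0$. Otherwise the planes $\PP(\Pi_z)$ would lie in $X$, and $\PP(M_z)$ would be tangent to $X$ along them, contradicting (Z).

In local coordinates, every $\phi_p$ lies in the kernel of the map
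$$\operatorname{Hom}(\TT_Z,M/\Pi)\to V/M,\qquad\phi\mapsto\partial_1\phi(\partial_2)-\partial_2\phi(\partial_1).$$
The image of this map is $M^{(1)}/M$, which has rank at least two because $\dim(W)=6$. So the kernel has rank at most two, and $p\mapsto\phi_p$ has a non-zero kernel $\Pi_0$. By \eqref{eq:inj}, $\PP(\Pi_0)$ is disjoint from $X$. In particular $\Pi_0$ has rank one.

The polar line of $\PP(\Pi_0)$ with respect to $\Gamma_z$ defines a retraction $\Pi\to\Pi_0$. Composing it with $d:\Pi_0\to\Pi\otimes\Omega^1_Z$ gives a holomorphic connection on $\Pi_0$. So $\Pi_0$ has degree zero on a general very ample curve $C\subset Z$, which is complete. Hence $\Pi_0$ is a constant line in $V$, and $X\in|bH|$.

Let $\alpha,\beta,\kappa$ be the degrees on $C$ of $\Pi^*$, $M^*$, $\omega_Z$. Then $\alpha,\beta>0$. On the surface $\pi^{-1}(C)$, with fiber class $F$, we have $H^2=b\alpha$ and $H\cdot F=b$. In the Grothendieck group, $\wh T=\Pi+\TT_Z(-H)-\OO((b-1)H)$. So
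$$c(M/\wh T)=\frac{(1+(\alpha-\beta)F)\,(1+(b-1)H)}{(1-H)(1-H-\kappa F)}.$$
Since $M/\wh T$ is a line bundle, the term of degree two vanishes. Dividing it by $b$, we obtain
\begin{align*}
0&=(2b+1)\alpha+(b+2)\kappa+(b+1)(\alpha-\beta)\\
&=(b-2)\alpha+\beta+(b+2)(\kappa+2\alpha-\beta).
\end{align*}
Hence $\kappa+2\alpha-\beta<0$.

Now $\det(\phi_p)$ is a quadratic form on $\overline\Pi=\Pi/\Pi_0$ with values in $\omega_Z\otimes\det(M/\Pi)$. Its discriminant is a section of a line bundle of degree $2(\kappa+2\alpha-\beta)$ on $C$, so it vanishes identically. Let $K\subset\overline\Pi$ be the double root. Then $\phi_K$ has generic rank one; let $\mathcal F\subset\TT_Z$ be its kernel. Because the root is double, $\phi_p(\mathcal F)\subset\im(\phi_K)$ for all $p$.

Consider the points of $\pi^{-1}(C)$ whose class modulo $\Pi_0$ lies in $K$. They form a curve finite over $C$. On it $\OO(-H)\simeq K$, and $\mathcal F\simeq\OO(bH)$ by \eqref{eq:inj}. So $\deg(\mathcal F|_C)=be$, where $e=-\deg(K|_C)\geq0$. Differentiation in $V/\Pi_0$ gives a homomorphism $\mathcal F\otimes K\to\overline\Pi/K$. On $C$ its source has degree $(b-1)e$ and its target has degree $e-\alpha$, so it is zero.

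Thus $K$ is constant along the leaves of $\mathcal F$, and so is $K^{(1)}$. Let $L$ be the preimage in $V$ of $\overline\Pi+K^{(1)}$. Then $L/\Pi=\im(\phi_K)$, and $L$ is constant along the leaves, as required.
\end{proof}

\begin{lem}\label{lem:lines}
The threefold $X$ is an isomorphic projection of a cotangent scroll over $Z$, and $\tau(X)=2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:planes} the general $\Gamma_z$ is a line. Its normal bundle is globally generated. If $\pi$ is not a morphism, this bundle is non-trivial by $(*)$, so $X$ contains a three-dimensional family of lines. By a theorem of B. Segre (see \cite{Rogora}), such a threefold is a $\PP^3$, a quadric, or a one-parameter family of planes. The first two are excluded by $N\geq7$, and in the last case $W$ is a scroll.

So $\pi$ is a morphism, and all its fibers are cycles of degree one. Near any fiber, a general hyperplane section is finite and birational over the normal surface $Z$. Hence $Z$ is smooth and $X=\PP(\Pi)$.

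Consider $\partial:\TT_Z\otimes\Pi\to M/\Pi$, a map from rank four to rank three. Since $X$ is embedded, its kernel contains no non-zero decomposable tensor at any point. So the kernel is a line bundle of non-degenerate tensors. It gives an isomorphism $\Pi\simeq\TT_Z\otimes\LL^{-1}$, for a line bundle $\LL$, under which it becomes $\bigwedge^2\TT_Z\otimes\LL^{-1}$.

The inclusion $\Pi\subset V\otimes\OO_Z$ is now a section $\sigma$ of $V\otimes\Omega^1_Z\otimes\LL$. In a local frame of $\LL$, the description of the kernel says that $d\sigma=\theta\wedge\sigma$ for a unique scalar $1$-form $\theta$. Replacing $\sigma$ by $f\sigma$ replaces $\theta$ by $\theta+df/f$. So the operators $d-\theta$ define a holomorphic connection on $\LL$, which is therefore numerically trivial. As $X$ is embedded by a subspace of $H^0(\Omega_Z^1\otimes\LL)$, the first assertion follows.

Distinct fibers of $\pi$ are disjoint. By Proposition \ref{pr:local}, all tangent spaces through a general $w\in W$ therefore have their points of contact on one fiber. Now $M/\Pi=S^2\TT_Z\otimes\LL^{-1}$, and $\wh T_{(z,u)}/\Pi_z$ consists of the multiples of $u$. A general binary quadratic form has two linear factors, so $\tau(X)=2$.
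\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $X\subset\PP^N$, $N\geq7$, be a smooth irreducible non-degenerate threefold. Then $\tau(X)\geq2$ if and only if $X$ is an isomorphic projection of one of the following:
\begin{enumerate}
\item the Veronese threefold $\nu_2(\PP^3)\subset\PP^9$, its projection to $\PP^8$ from one of its points, or a smooth hyperplane section of $\PP^2\times\PP^2\subset\PP^8$;
\item a cotangent scroll, that is, $\PP(\TT_S)$ embedded by $H^0(\Omega^1_S\otimes\LL)$, where $S$ is a smooth surface, $\LL$ is numerically trivial and $\Omega_S^1\otimes\LL$ is very ample;
\item a Roth threefold in $S(0,0,a_1,a_2)$, or a generalized Roth threefold in $S(0,0,0,0,a)$, whose fibers over $\PP^1$ have degree $b\geq2$.
\end{enumerate}
The three cases are mutually exclusive. In case (2) we have $\tau(X)=2$, and in case (3) we have $\tau(X)=b^2$. Both (2) and (3) occur, with $X$ linearly normal and not a Roth variety, for every $N\geq7$.
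\end{thm}
\begin{proof}
Suppose $\tau(X)\geq2$. If $X$ is defective, we are in case (1) by (F). If $W$ is a scroll, we are in case (3) by Theorem \ref{thm:scroll}. Otherwise Lemma \ref{lem:lines} gives case (2) and $\tau(X)=2$.

Conversely, the threefolds in (1) are defective and have $\tau(X)\geq2$. Those in (3) are not defective, their tangent variety is a scroll, and $\tau(X)=b^2$.

Let $X$ be as in (2). Then $\Omega^1_S$ is ample, so $X$ is not rational, and by (F) it is not defective. Hence $\tau(X)\geq2$ by (T) and Example \ref{ex:cot}. Suppose that $W$ were a scroll. The points $(z,u)$ and $(z,v)$ of that example would lie on the same fiber $\Gamma_t$ of Lemma \ref{lem:fib}. So $\Gamma_t\subset\PP^4$ would be a smooth scroll over a smooth curve in $S$, and this curve has genus at least two. But a smooth two-dimensional scroll in $\PP^4$ is rational or elliptic \cite{Lanteri}. So $W$ is not a scroll, and $\tau(X)=2$ by Lemma \ref{lem:lines}.

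The last assertion follows from Examples \ref{ex:Roth} and \ref{ex:cot}.
\end{proof}

\begin{cor}\label{cor:CY}
Let $X\subset\PP^N$, $N\geq7$, be a smooth non-degenerate, non-defective threefold such that $K_X$ is numerically a rational multiple of $H$. Then $\tau(X)=1$.

In particular, every smooth non-degenerate threefold with $N\geq7$ and $K_X=0$ has $\tau(X)=1$ and
$$\deg(\Tan(X))=20H^3-6c_2(X)\cdot H-c_3(X).$$
\end{cor}
\begin{proof}
We show that $K_X$ is not proportional to $H$ in cases (2) and (3). For a cotangent scroll $K_X\equiv-2H+2K_S$. For a Roth threefold $K_X=(b-4)H+(a_1+a_2-1)F$.

For index two, the vertex $\PP^3$ cuts on $X$ a divisor $D\in|H-aF|$ which is a surface in $\PP^3$. By adjunction, $(K_X-aF)|_D$ is a multiple of $H|_D$. But $F|_D$ is not numerically a multiple of $H|_D$, since $F^2=0$ and $F\cdot H\cdot D=b$.

If $K_X=0$, then $X$ is not defective by (F). The displayed number is $\int_Xc(\wh T)^{-1}=\tau(X)\deg(\Tan(X))$ (see \cite[\S 2]{Kanazawa}).
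\end{proof}

\end{document}
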